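\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cart}{\mathbin{\square}}

\title{A multiscale transference principle for Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee proved that if an $n$-vertex graph $G$ of maximum degree $\Delta$ has a
homomorphism to $H$ with fibres of size at most $\beta n$, then the Ramsey number
of $G$ is controlled by that of $H$, provided that $1/\beta$ exceeds a tower-type
function of $\Delta$. We show that for $H$ of bounded degree an exponential
function suffices, which is best possible. Our main result is that for bipartite
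graphs the principle can be applied through arbitrarily many scales, with no loss
in the leading constant. This gives a general criterion for linear Ramsey numbers,
in any number of colours, that allows degrees up to
$\log n/(\log\log n)^{2+o(1)}$. For example, the grid $[m]^s$ has Ramsey number
$(3/2+o(1))m^s$ in every dimension $s\le 2^{o(\sqrt{\log m})}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G$, let $r_k(G)$ be the least $N$ such that every $k$-colouring of
the edges of $K_N$ contains a monochromatic copy of $G$, and put $r(G)=r_2(G)$. In
1975, Burr and Erd\H{o}s \cite{BuEr} asked which graphs have Ramsey numbers linear
in their number of vertices $n$.

Sparsity is one sufficient condition. Chv\'atal, R\"odl, Szemer\'edi and Trotter
\cite{CRST} proved that $r(G)\le c(\Delta)n$ for graphs of maximum degree
$\Delta$, and Graham, R\"odl and Ruci\'nski \cite{GRR} showed that $c(\Delta)$
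must be exponential. The matching bound $r_k(G)\le2^{O_k(\Delta)}n$ is due to
Conlon \cite{Conlon} and to Fox and Sudakov \cite{FoSu} for bipartite graphs, and
was recently proved in general by Dragani\'c and Sudakov \cite{DrSu}. For
degenerate graphs, see Lee \cite{LeeDeg} and Chen and Lin \cite{ChLi}.

Much less is understood about why a graph of large degree can still have a small
ratio $r(G)/n$. Allen, Brightwell and Skokan \cite{ABS} showed that small
bandwidth is one reason. Lee \cite{Lee} explained their result by a transference
principle: if $G$ has a homomorphism to $H$ whose fibres have size at most
$\beta n$, then the ratio is controlled by $H$ rather than by $\Delta$. His proof
needs $1/\beta$ to be of tower type in $\Delta$, and he asked for the best
possible $\beta$. These results therefore concern essentially constant degrees. At
the other extreme, the hypercube has degree $\log n$, and its two-colour Ramsey
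number was recently shown to be linear \cite{OAI}.

We prove a general criterion that works for degrees almost as large as that of the
hypercube, and for any number of colours. Here is its simplest consequence.

\begin{thm}\label{thm:profile}
For all $K$ and $k$ there exists $C$ such that the following holds. Let $G$ be an
$n$-vertex bipartite graph. Suppose that for every real $1\le h\le\log n$, the
vertices of $G$ can be partitioned into sets of size at most $2^{-h}n$, each of
which sends edges to at most $Kh^{1/5}$ of the others. Then $r_k(G)\le Cn$.
\end{thm}

The statement is false with $h$ in place of $h^{1/5}$. We can come within a factor
$O(\log^2h)$ of this limit when the partitions are nested and equitable.

Let $\varphi:F'\to F$ be a homomorphism. For adjacent $a,b\in V(F)$, let $m(a,b)$
be the largest number of neighbours in $\varphi^{-1}(b)$ of a vertex of
$\varphi^{-1}(a)$, or zero if there is no such vertex. The \emph{valency} of
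$\varphi$ is $\max_a\sum_b m(a,b)$. It lies between $\Delta(F')$ and
$\Delta(F)\Delta(F')$, and it equals $\Delta(F')$ if the fibres form an equitable
partition.

\begin{dfn}
A \emph{$(d,C)$-chain} for an $n$-vertex graph $G$ is a sequence of homomorphisms
$G=G_J\to G_{J-1}\to\dots\to G_1$, where $J\ge2$ and $G_1$ is bipartite with
maximum degree at most $d$, together with positive integers $D_1=d,D_2,\dots,D_J$
such that for all $j<J$,
\begin{itemize}
\item[(i)] $D_{j+1}\ge2D_j$, and $G_{j+1}\to G_j$ has valency at most $D_{j+1}$;
\item[(ii)] every fibre of $G\to G_j$ has size at most
$2^{-CD_{j+1}\log^2D_{j+1}}n$.
\end{itemize}
\end{dfn}

Thus each scale has to be fine only in comparison with the degree at the next
scale. The first scale may be of constant size, however large the degree of $G$
is. Our main theorem says that the first scale alone bounds the constant.

\begin{thm}\label{thm:density}
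For every $\delta>0$ there exists $C$ such that the following holds for all $d$.
If an $n$-vertex graph $G$ has a $(d,C)$-chain, then every graph with $N\ge C^dn$
vertices and at least $\delta N^2/2$ edges contains $G$.
\end{thm}

Taking $\delta=1/(2k)$ and the most popular colour gives $r_k(G)\le C^dn$. To
transfer the exact constant we use Lee's stable Ramsey numbers.

\begin{dfn}
For a graph $H$ with weights $w:V(H)\to[0,1]$, let $\hat r_{k,\varepsilon}(H,w)$
be the least $N$ with the following property. Every $k$-edge-coloured $N$-vertex
graph whose complement has maximum degree at most $\varepsilon N$ admits a
homomorphism from $H$ to one colour class in which every fibre has weight at most
$1$.
\end{dfn}

\begin{thm}\label{thm:transfer}
For all $k,d$ and $\xi,\varepsilon>0$ there exists $C$ such that the following
holds. Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$, where
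$\Delta\ge1$, and let $f$ be a homomorphism from $G$ to a graph $H$ of maximum
degree at most $d$. Suppose that
\begin{itemize}
\item[(a)] every fibre of $f$ has size at most $2^{-C\Delta}n$, or
\item[(b)] $f$ is the composition of a $(d,C)$-chain.
\end{itemize}
If $\beta\le1/C$ and $w(v):=|f^{-1}(v)|/(\beta n)\le1$ for all $v$, then
$r_k(G)\le(1+\xi)\,\hat r_{k,\varepsilon}(H,w)\,\beta n$.
\end{thm}

Part (a) does not require $G$ to be bipartite. It answers Lee's question, up to
the constant in the exponent, when $H$ has bounded degree. Indeed, by \cite{GRR}
there is $c>0$ such that for every large $\Delta$ some bipartite graph $G_0$ of
maximum degree at most $\Delta$ has $r(G_0)\ge2^{2c\Delta}|V(G_0)|$. Let $G$
consist of $\lceil2^{c\Delta}\rceil$ disjoint copies of $G_0$. Then $r(G)/n$ is
unbounded, although $G$ maps to a matching with fibres of size at most
$2^{-c\Delta}n$. The same example shows that the exponent in the definition of a
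chain is optimal apart from the factor $\log^2D_{j+1}$, and that $h^{1/5}$ cannot
be replaced by $h$ in Theorem~\ref{thm:profile}.

Cartesian products have natural chains. Write $[m]^s$ for the product of $s$ paths
on $m$ vertices.

\begin{cor}\label{cor:products}
For all $k,d$ there exists $C$ such that the following holds for all $s\ge2$. If
$F_1,\dots,F_s$ are bipartite graphs of maximum degree at most $d$, each with at
least $2^{C\log^2s}$ vertices, then $G=F_1\cart\cdots\cart F_s$ satisfies
$r_k(G)\le C|V(G)|$.
\end{cor}

\begin{cor}\label{cor:grids}
Let $m\to\infty$, let $2\le s\le2^{o(\sqrt{\log m})}$, and put $n=m^s$. Then
$r([m]^s)=(3/2+o(1))n$. Moreover, for fixed $\xi,\delta>0$ and large $m$, every
graph with at most $n/\delta$ vertices and average degree at least $(1+\xi)n$
contains $[m]^s$.
\end{cor}

Here the degree can be as large as $\log n/(\log\log n)^{2+o(1)}$, and the general
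bounds above give only $2^{O(s)}n$. For fixed $s$, the constant $3/2$ is due to
Mota, S\'ark\"ozy, Schacht and Taraz \cite{MSST}. The bound on the average degree
is asymptotically tight, as disjoint cliques show. Close in spirit to part (a) are
the theorems of Lang and Sanhueza-Matamala \cite{LaSa} and of Wang and Wei
\cite{WaWe}, which find spanning blow-ups of cycles and their powers, with
clusters of logarithmic size, under minimum degree conditions.

To prove Theorem~\ref{thm:density} we maintain a random homomorphism from $G_j$ to
the host in which the vertices of one side are independent. We fix that side,
sample the other side of $G_{j+1}$ independently, and regenerate the first side by
Bayes' rule. This preserves the expected use of each host vertex. The key point is
that it also nearly preserves a bound on the influence of each single edge, so the
step can be repeated. The method is related to dependent random choice
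\cite{Conlon,FoSu} and to the conditionally independent copies in Szegedy's work
\cite{Sze} on Sidorenko's conjecture. As in \cite{DrSu}, a previously chosen
vertex witnesses that a candidate set is unlikely to be small.

\medskip

Section~\ref{sec:transfer} deduces Theorem~\ref{thm:transfer} from a blow-up
lemma, and Section~\ref{sec:applications} proves Theorem~\ref{thm:profile} and the
corollaries. Section~\ref{sec:tools} contains two probabilistic lemmas. We prove
Theorem~\ref{thm:density} in Section~\ref{sec:scales} and the blow-up lemma in
Section~\ref{sec:blowup}. Section~\ref{sec:remarks} discusses what remains open.

\medskip

\noindent\textbf{Notation.} The host graph is $\Gamma$, its vertex set is $V$, and
$N=|V|$. The common neighbourhood of the entries of a tuple $Q$ is $\Gamma(Q)$; it
equals $V$ for the empty tuple. A measure on $V$ is identified with its mass
function. In a graph properly coloured with $1,\dots,q$, the \emph{parents} $P(v)$
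of $v$ are its neighbours of smaller colour, and its other neighbours are its
\emph{children}. Ancestors are defined accordingly. We write $\log$ for the
logarithm to base $2$.

\section{Transference principle}\label{sec:transfer}

A pair $(X,Y)$ is \emph{$\varepsilon_0$-regular} if the density between any
$X'\subseteq X$ and $Y'\subseteq Y$ of relative size at least $\varepsilon_0$ is
within $\varepsilon_0$ of the density between $X$ and $Y$. The
\emph{$(\varepsilon_0,\delta)$-reduced graph} of disjoint sets $V_1,\dots,V_t$
joins $i$ and $j$ if $(V_i,V_j)$ is $\varepsilon_0$-regular with density at least
$\delta$. We use the following standard form of the regularity lemma (see
\cite{KoSi}).

\begin{thm}\label{thm:regularity}
For all $k$ and $\varepsilon_0>0$ there exists $T$ such that every $k$-coloured
$K_N$ with $N\ge T$ has disjoint vertex sets $V_1,\dots,V_t$ of equal size, where
$1/\varepsilon_0\le t\le T$, with the following properties. They cover all but at
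most $\varepsilon_0N$ vertices, and each lies in at most $\varepsilon_0t$ pairs
that fail to be $\varepsilon_0$-regular in some colour.
\end{thm}

In the next lemma, proved in Section~\ref{sec:blowup}, the regularity parameter
does not depend on the degree of $G$. This is what removes the tower.

\begin{lem}\label{lem:blowup}
For all $d$ and $\delta,\xi\in(0,1)$ there exists $\varepsilon_0>0$ such that for
every $T$ there exists $C$ with the following property. Let $V(\Gamma)$ be
partitioned into $t\le T$ sets $V_i$ of size $\ell$, with
$(\varepsilon_0,\delta)$-reduced graph $R$. Let $f:G\to H$ be as in
Theorem~\ref{thm:transfer}, satisfying (a) or (b). If $g:H\to R$ is a homomorphism
and every fibre of $g\circ f$ has size at most $(1-\xi)\ell$, then $\Gamma$
contains $G$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Assume that $k\ge2$, that $\xi\le1$, and that
$\hat r=\hat r_{k,\varepsilon}(H,w)$ is finite. Choose
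$\varepsilon_0\le\min\{\varepsilon/4,\xi/10\}$ small enough for
Lemma~\ref{lem:blowup} with parameters $d,1/k,\xi/4$. Take $T$ from
Theorem~\ref{thm:regularity}, and let $C$ be large. Both $n$ and $\hat r$ are at
least $1/\beta\ge C$.

Apply Theorem~\ref{thm:regularity} to a colouring of $K_N$, where
$N=\lfloor(1+\xi)\hat r\beta n\rfloor$, and let $\ell$ be the size of the parts.
Join $i,j\in[t]$ if $(V_i,V_j)$ is regular in all colours, and give this edge the
most popular colour of the pair. Blow this coloured graph up, as evenly as
possible, to exactly $\hat r$ vertices. Each vertex then has at most
$(\varepsilon_0t+1)\lceil\hat r/t\rceil\le\varepsilon\hat r$ non-neighbours. So
$H$ maps to one colour class with fibres of weight at most $1$.

Projecting to $[t]$ gives a homomorphism $g$ from $H$ to the
$(\varepsilon_0,1/k)$-reduced graph of that colour. Every fibre of $g\circ f$ has
size at most $\lceil\hat r/t\rceil\beta n\le(1-\xi/4)\ell$, and
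Lemma~\ref{lem:blowup} gives a monochromatic copy of $G$.
\end{proof}

\section{Graphs with chains}\label{sec:applications}

\subsection{Partitions at every scale}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $C'$ be given by Theorem~\ref{thm:density} for $\delta=1/(2k)$. Let $h_1$ be a
sufficiently large power of $2^9$, and put $h_{j+1}=h_j^2$ and $D_j=h_j^{4/9}$.
Let $J$ be the first index with $h_J\ge\log n$. If $J=1$, then $n$ is bounded and
Ramsey's theorem suffices, so assume $J\ge2$.

For $j<J$, take the partition for $h=h_j$ and split each part according to the
bipartition of $G$. The quotient graph $F_j$ is bipartite, with maximum degree at
most $Kh_j^{1/5}+1\le h_j^{2/9}$. The case $h=\log n$ of the hypothesis gives
$\Delta(G)\le h_J^{2/9}$. For $j<J$, let $G_j=F_1\times\dots\times F_j$, where two
tuples are adjacent if they are adjacent in every coordinate. Put $G_J=G$. The
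natural map $G_{j+1}\to G_j$ has valency at most
$\prod_{i\le j+1}h_i^{2/9}\le D_{j+1}=h_j^{8/9}$, and the fibres of $G\to G_j$
have size at most $2^{-h_j}n$. Since $h_1$ is large, this is a $(D_1,C')$-chain,
and Theorem~\ref{thm:density} applies.
\end{proof}

\subsection{Cartesian products}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Let $m=\min_i|V(F_i)|$, and fix proper colourings $\chi_i:V(F_i)\to\mathbb Z_2$.
For each $j$ with $s_j:=2^{j-1}<s$, put
$G_j=F_1\cart\cdots\cart F_{s_j}\cart K_2$, and let the last graph of the chain be
$G$. Map $G_{j+1}$ to $G_j$ by
\[
 (x,e)\longmapsto\Big(x_1,\dots,x_{s_j},\ e+\sum_{i>s_j}\chi_i(x_i)\Big),
\]
omitting $e$ in the last step. An edge in one of the first $s_j$ directions keeps
its direction, and every other edge goes to the direction of $K_2$. Hence the
valency is at most $2ds_j+1\le D_{j+1}$, where $D_j=2^jd$. The fibres of
$G\to G_j$ have size at most $m^{-s_j}|V(G)|$. So we have a $(2d,C')$-chain
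whenever $\log m\ge4dC'\log^2(4ds)$, and Theorem~\ref{thm:density} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grids}]
Extend the preceding chain, with $d=2$, by the map $(i,e)\mapsto i+e$ from
$[m]\cart K_2$ to the path $H$ on $m+1$ vertices, where $e\in\{0,1\}$. This map
has valency at most $4$, and the fibres of $f:G\to H$ have size at most $n/m$. For
every fixed $C$ we thus have a $(2,C)$-chain once $m$ is large.

Benevides, {\L}uczak, Scott, Skokan and White \cite{BLSSW} proved that every
$2$-coloured graph on $p$ vertices with minimum degree at least $3p/4$ has a
monochromatic cycle of length at least $(2/3-o(1))p$. Hence
$\hat r_{2,1/5}(H,w)\le(3/2+o(1))m$ for all $w$, and Theorem~\ref{thm:transfer}
with $\beta=1/m$ gives the upper bound. For the lower bound, take red cliques of
orders $n-1$ and $\lfloor n/2\rfloor-1$, with blue edges between them. The grid is
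connected and both its sides have at least $\lfloor n/2\rfloor$ vertices, so it
appears in neither colour.

For the second assertion, assume $\xi,\delta\le1$. Apply
Theorem~\ref{thm:regularity} to the host and its complement, with $\varepsilon_0$
small, to obtain parts of size $\ell$. Let $R$ be the
$(\varepsilon_0,\xi\delta/4)$-reduced graph. The pairs in $R$ contain all but at
most $(\xi\delta/4+O(\varepsilon_0))N^2/2$ edges of the host, so $R$ has average
degree at least $(1+\xi/2)n/\ell$. Replace each vertex of $R$ by
$\lfloor(1-\xi/10)\ell m/n\rfloor$ copies. For large $m$ the resulting graph has
average degree greater than $m$, so it contains $H$ by the Erd\H{o}s--Gallai
theorem \cite{ErGa}. This gives $g:H\to R$ such that the fibres of $g\circ f$ have
size at most $(1-\xi/10)\ell$. Now apply Lemma~\ref{lem:blowup}.
\end{proof}

\section{Two probabilistic lemmas}\label{sec:tools}

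Consider independent random variables, which we call \emph{seeds}. A family of
events or random variables is \emph{$r$-local} if each member is determined by a
set of at most $r$ seeds, and each seed lies in at most $r$ of these sets. If
$(Z_i)$ is $r$-local, $0\le Z_i\le b$ and $\sum_i\E Z_i\le\theta$, then for every
integer $h\ge0$,
\begin{equation}\label{eq:moment}
 \E\Big(\sum_iZ_i\Big)^h\le(\theta+hr^2b)^h.
\end{equation}
Indeed, a product of fewer than $h$ members shares a seed with at most $hr^2$
members and is independent of each of the others. So we can expand the power one
factor at a time.

Our first lemma fixes the seeds while overloading only very few host vertices.

\begin{lem}\label{lem:freeze}
Let $\theta\ge0$, $\eta,b>0$ and $\theta+\eta\le1$. Suppose that we are given an
$r$-local family of bad events, each of probability at most $\eta/(8r^2)$. For
each $y\in V$, let $(Z_{i,y})_i$ be an $r$-local family with values in $[0,b]$ and
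$\sum_i\E Z_{i,y}\le\theta$. Then there is an outcome in which no bad event occurs
and the set $U=\{y:\sum_iZ_{i,y}>\theta+\eta\}$ has size at most
$2N\exp(-\eta^2/(8r^2b))$.
\end{lem}

\begin{proof}
Put $p=\eta/(8r^2)$. Since $p\le2p(1-2p)^{r^2}$, the local lemma shows that the
event $\mathcal G$ that no bad event occurs has positive probability. Its standard
extension \cite{HSS} states that
$\PP(\mathcal E\mid\mathcal G)\le(1-2p)^{-j}\PP(\mathcal E)$ whenever $\mathcal E$
is determined by a set of seeds that meets the seed sets of at most $j$ bad
events. The same follows for expectations of nonnegative random variables.

Take $h=\lfloor\eta/(4r^2b)\rfloor$ and apply this with $j=hr^2$ to each term in
the expansion of $(\sum_iZ_{i,y})^h$. By \eqref{eq:moment} and Markov's
inequality,
\[
 \PP(y\in U\mid\mathcal G)
 \le\left(\frac{\theta+\eta/4}{(1-\eta/4)(\theta+\eta)}\right)^h
 \le(1-\eta/2)^h\le2e^{-\eta^2/(8r^2b)}.
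\]
Summing over $y$ proves the lemma.
\end{proof}

Our second lemma turns a random map into an embedding. Let $G$ be properly
coloured with $1,\dots,q$. A \emph{rule} assigns a probability measure
$\kappa_v(Q,\cdot)$ on $V$ to each $v\in V(G)$ and $Q\in V^{P(v)}$. It generates a
random map $\psi:V(G)\to V$: in order of colour, draw $\psi(v)$ from
$\kappa_v(\psi|_{P(v)},\cdot)$ using a fresh seed. The \emph{load} of $y$ is
$\sum_v\PP(\psi(v)=y)$. We call $Q$ \emph{blocked} for $v$ if $\kappa_v(Q,\cdot)$
is not supported on $\Gamma(Q)$, and we put $\sigma_v(y)=\max_Q\kappa_v(Q,y)$.

\begin{lem}\label{lem:embed}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$. Let $0<\xi<1$,
$r=(\Delta+1)^q$ and $0<\eta\le\xi^2/(400r^2)$. Suppose that a rule satisfies the
following conditions.
\begin{itemize}
\item[(i)] All values $\kappa_v(Q,y)$ are at most $M/N$, where $N\ge(M/\eta)^6$.
\item[(ii)] All loads outside a set $U$ of size at most $\eta N/M$ are at most
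$1-\xi$.
\item[(iii)] For each $v$, the blocked tuples have measure less than $\eta^\Delta$
under $\prod_{v'\in P(v)}\sigma_{v'}$.
\end{itemize}
Then $\Gamma$ contains $G$.
\end{lem}

We avoid blocked tuples as in \cite{FoSu}. We compensate for occupied vertices by
martingale weights, similar to those used for online edge colouring in
\cite{BSVW}.

\begin{proof}
Put $R=M/\eta$. We embed the vertices one at a time in order of colour,
maintaining weights $u(y)$ that are initially $1$. At any time, let $\Psi_v$ be
the measure, under the product of the $\sigma_{v'}$ over the unembedded parents
$v'$ of $v$, of the ways to complete the images of its embedded parents to a
blocked tuple.

When we reach $v$, let $Q_v$ be the tuple of images of its parents, and put
$\kappa=\kappa_v(Q_v,\cdot)$. We halt if
\begin{itemize}
\item[(H1)] $\sum_y\kappa(y)u(y)<1-\eta$, or
\item[(H2)] for some $y\notin U$, the sum of $\kappa_{v'}(Q_{v'},y)$ over all $v'$
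up to and including $v$ exceeds $1-\xi/2$.
\end{itemize}
Otherwise, call $y$ \emph{allowed} if $y\notin U$ and mapping $v$ to $y$ would
increase $\Psi_{v'}$ by a factor of at most $1/\eta$ for every child $v'$. By
Markov's inequality, the remaining vertices have $\kappa$-measure at most
$(\Delta+1)\eta$. Choose the image of $v$ with probabilities
$p(y)=\kappa(y)u(y)/z$ on the allowed vertices and $p(y)=0$ elsewhere, where $z$
is the normalising constant. Set the weight of the chosen vertex to $0$, and
replace every other weight $u(y)$ by $u(y)/(1-p(y))$.

We claim that at every step that is carried out,
\begin{equation}\label{eq:invariant}
 z\ge1-\frac{\xi}{40r},\qquad \frac{u(y)}{1-p(y)}\le\frac4\xi,\qquad
 p(y)\le\bar p:=\frac{8M}{\xi N}.
\end{equation}
Inductively $u\le4/\xi$ before the step, so
$z\ge1-\eta-4(\Delta+1)\eta/\xi\ge1-\xi/(40r)$. This also bounds $p(y)$. A vertex
of $U$ keeps weight $1$. For an unoccupied $y\notin U$, passing from $1/u(y)$ to
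$(1-p(y))/u(y)$ subtracts at most $\kappa(y)/z$. As (H2) has not occurred, the
total subtracted is at most $(1-\xi/2)/(1-\xi/4)\le1-\xi/4$. This proves
\eqref{eq:invariant}.

If the process never halts, then it produces an injection. By (iii) we always have
$\Psi_v<1$, so no $Q_v$ is blocked and the injection is an embedding. It remains
to bound the probability of halting.

For (H1), fix one of the measures $\nu=\kappa_v(Q,\cdot)$ and put
$Y=\sum_y\nu(y)u(y)$. A step that chooses $x$ changes $Y$ by
$\E[W\mid\text{past}]-W$, where $W=\nu(x)u(x)/(1-p(x))$. The chosen vertices are
distinct, so \eqref{eq:invariant} gives $\sum W^2\le16M/(\xi^2N)$ over the whole
process. Since $e^{a-a^2/2}\le1+a$ for $a\ge0$, the quantity
$\exp(\alpha(1-Y)-\alpha^2\sum W^2/2)$ is a supermartingale for every $\alpha>0$.
Optimising $\alpha$, the probability that $Y<1-\eta$ when the process ends is at
most $\exp(-\eta^2\xi^2N/(32M))\le e^{-N/R^3}$.

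For (H2), let $S\subseteq V(G)$ be closed under taking parents and let $x\in V^S$.
We claim that the process embeds $S$ according to $x$ with probability at most
\begin{equation}\label{eq:dominate}
 \Big(1-\frac{\xi}{40r}\Big)^{-|S|}(1-\bar p)^{-|S|^2}\,\PP(\psi|_S=x).
\end{equation}
We may assume that $x$ is injective. Let $\Pi$ be the product of $u(x_v)$ over the
unembedded $v\in S$. Set $\Pi=0$ if the process has disagreed with $x$ or has
halted before finishing $S$. A step outside $S$ does not increase $\Pi$ in
expectation, because $1-\sum p_i\le\prod(1-p_i)$. The step for $v\in S$ multiplies
its expectation by at most
$\kappa_v(x|_{P(v)},x_v)(1-\xi/(40r))^{-1}(1-\bar p)^{-|S|}$. This proves the
claim.

Now fix $y\notin U$. Let $\Lambda$ be the sum of $\kappa_v(Q_v,y)$ over those $v$
whose parents all get embedded, and put $h=\lfloor N/R\rfloor$. Each term of
$\Lambda^h$ is determined by a set $S$ as above with $|S|\le hr$. As
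$\bar phr^2\le\xi/50$, the factor in \eqref{eq:dominate} is at most
$(1-\xi/20)^{-h}$. The variables $\kappa_v(\psi|_{P(v)},y)$ form an $r$-local
family, so \eqref{eq:moment} gives
\[
 \PP(\Lambda>1-\xi/2)\le
 \left(\frac{1-\xi+hr^2M/N}{(1-\xi/20)(1-\xi/2)}\right)^h
 \le(1-\xi/4)^h\le e^{-N/R^3}.
\]
Summing the loads outside $U$ shows that $|V(G)|\le2N$. Hence the process halts
with probability at most $(2N^{\Delta+1}+N)e^{-N/R^3}\le N^Re^{-N/R^3}$. This is
less than $1$, since $N\ge R^6$ and $R\ge400$.
\end{proof}

\section{Bipartite graphs at many scales}\label{sec:scales}

The following object is passed from one scale to the next.

\begin{dfn}
Let $F$ be a bipartite graph with sides $A$ and $B$ and nonnegative vertex weights
$\omega$. A \emph{scheme} with \emph{free side} $A$ consists of a probability
measure $\mu_a$ on $V$ for each $a\in A$, and a measure $\kappa_b(x,\cdot)$ of
mass at most $1$ supported on $\Gamma(x)$ for each $b\in B$ and $x\in V^{N_F(b)}$.
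Put $\mu_b=\E\,\kappa_b(x,\cdot)$, where the $x_a$ are independent with laws
$\mu_a$. For $L,M\ge1$, this is an \emph{$(L,M,\lambda,\theta)$-scheme} if
\begin{itemize}
\item[(S1)] $\sum_y\max_{x_a}\kappa_b(x,y)\le L$ for every edge $ab$ and all
values of the other coordinates of $x$;
\item[(S2)] all values $\mu_a(y)$ and $\kappa_b(x,y)$ are at most $M/N$;
\item[(S3)] $\mu_b(V)\ge1-\lambda$ for all $b\in B$;
\item[(S4)] $\sum_{v\in V(F)}\omega(v)\mu_v(y)\le\theta$ for all $y\in V$.
\end{itemize}
\end{dfn}

Condition (S1) limits what the image of $b$ reveals about the image of one
neighbour. The logarithm of the sum is known as maximal leakage \cite{IWK}. The
point of the next lemma is that, although $M'$ involves a large power of $L$, the
parameter $L'$ involves only its first power.

\begin{lem}\label{lem:step}
Let $F$ have maximum degree at most $D$ and an $(L,M,\lambda,\theta)$-scheme. Let
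$\varphi:F'\to F$ have valency at most $D'$, where $D'\ge1$, and give $F'$
nonnegative weights whose sum over each fibre $\varphi^{-1}(v)$ is $\omega(v)$.
Suppose that $\eta,\lambda'>0$ satisfy
\[
 \theta+4\eta\le1,\qquad \lambda,\lambda'\le\frac{\eta^2}{8(D+1)^4},\qquad
 \lambda'\le\frac1{8D'}.
\]
Put $\tau=(\lambda')^3$, $L'=2L/\tau$ and $M'=M(2L)^{D'}/\tau$. If all weights of
$F$ are at most $N/(M')^3$, then $F'$ has an
$(L',M',\lambda',\theta+4\eta)$-scheme.
\end{lem}

\begin{proof}
Let $x=(x_a)_{a\in A}$ have independent coordinates with laws $\mu_a$. Call
$b\in B$ \emph{valid} if $\kappa_b(x,V)\ge1-\eta$. By (S3), this fails with
probability at most $\lambda/\eta$. Let $\hat\kappa_b(x,\cdot)$ be the
normalisation of $\kappa_b(x,\cdot)$ if $b$ is valid, and zero otherwise. Then
$\hat\kappa_b\le\kappa_b/(1-\eta)\le2\kappa_b$.

\smallskip
\emph{Step 1: reversing the kernels.} Fix $a\in A$ and all coordinates of $x$ other
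than $x_a$. List each neighbour $b$ of $a$ exactly $m(a,b)$ times, obtaining
$b_1,\dots,b_m$ with $m\le D'$. Let $k_i(z,\cdot)$ be $\hat\kappa_{b_i}(x,\cdot)$
with $x_a$ set to $z$. Put $h_i(y)=\max_zk_i(z,y)/(2L)$, so that $h_i$ has mass at
most $1$ by (S1). Let $\pi$ be the restriction of $\mu_a$ to those $z$ that make
all neighbours of $a$ valid. For $\mathbf y=(y_1,\dots,y_m)\in V^m$, define
\[
 p(\mathbf y)=\sum_z\pi(z)\prod_jk_j(z,y_j),\qquad
 p_i(\mathbf y)=\sum_z\pi(z)\prod_{j\ne i}k_j(z,y_j).
\]
The function $p_i$ does not depend on $y_i$, and its sum over the other
coordinates is at most $1$. Call $\mathbf y$ \emph{typical} if
\[
 p(\mathbf y)>\tau\prod_jh_j(y_j)\qquad\text{and}\qquad
 p(\mathbf y)>\tau\,p_i(\mathbf y)h_i(y_i)\quad\text{for all }i.
\]
Each of these $m+1$ right-hand sides sums to at most $\tau$ over $V^m$. Therefore
\begin{equation}\label{eq:atypical}
 \sum_{\mathbf y\text{ not typical}}p(\mathbf y)\le(m+1)\tau.
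\end{equation}
Put $K_a(\mathbf y,z)=\pi(z)\prod_jk_j(z,y_j)/p(\mathbf y)$ for typical
$\mathbf y$, and $K_a(\mathbf y,z)=0$ otherwise. For typical $\mathbf y$ this is a
probability measure supported on $\Gamma(\mathbf y)$. The first condition of
typicality gives $K_a\le M'/N$. The second gives
\[
 K_a(\mathbf y,z)\le\frac{2L}{\tau}\cdot
 \frac{\pi(z)\prod_{j\ne i}k_j(z,y_j)}{p_i(\mathbf y)}
\]
if $p_i(\mathbf y)>0$, while $K_a(\mathbf y,\cdot)=0$ if $p_i(\mathbf y)=0$. The
last fraction does not depend on $y_i$ and sums to $1$ over $z$. Hence
\begin{equation}\label{eq:leak}
 \sum_z\max_{y_i}K_a(\mathbf y,z)\le L'.
\end{equation}

\emph{Step 2: fixing the free side.} For $b\in B$, put
$\nu_b=\hat\kappa_b(x,\cdot)$. For $a\in A$, put
\[
 \nu_a=\sum_{\mathbf y}\Big(\prod_j\nu_{b_j}(y_j)\Big)K_a(\mathbf y,\cdot)
\]
if all neighbours of $a$ are valid, and $\nu_a=0$ otherwise. Since $K_a$ does not
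depend on $x_a$, averaging $\nu_a$ over $x_a$ gives
$\sum_{\mathbf y}p(\mathbf y)K_a(\mathbf y,\cdot)\le\pi\le\mu_a$. Together with
$\E\nu_b\le\mu_b/(1-\eta)$, this shows that
\[
 \E\sum_v\omega(v)\nu_v(y)\le\theta+2\eta\qquad\text{for all }y\in V.
\]
The bad event for $b\in B$ is that $b$ is not valid. The bad event for $a\in A$ is
that all its neighbours are valid but $\nu_a(V)<1-\lambda'/4$. By
\eqref{eq:atypical} and Markov's inequality, the latter has probability at most
$4(m+1)\tau/\lambda'\le\lambda'$.

The bad event and the measure of a vertex depend only on the coordinates within
distance $2$ of it. So these families are $r$-local for $r=(D+1)^2$, and each bad
event has probability at most $\eta/(8r^2)$. Also $\omega(v)\nu_v(y)\le(M')^{-2}$
and $\eta^2/(8r^2)\ge1/M'$. By Lemma~\ref{lem:freeze} we can fix $x$ so that no
bad event occurs, and $\sum_v\omega(v)\nu_v(y)\le\theta+3\eta$ outside a set $U$
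of size at most $2Ne^{-M'}\le N/(M')^2$. Each of the measures $\nu_b$ and
$K_a(\mathbf y,\cdot)$ gives $U$ mass at most $1/M'\le\tau$.

\smallskip
\emph{Step 3: the new scheme.} Its free side is $\varphi^{-1}(B)$. Every vertex of
$\varphi^{-1}(b)$ receives the measure $\nu_b'$ obtained by conditioning $\nu_b$
on $V\setminus U$. For $v\in\varphi^{-1}(a)$ with $a\in A$, assign distinct
indices to the neighbours of $v$, so that a neighbour with index $i$ lies over
$b_i$. This is possible by the definition of $m(a,b)$. The kernel of $v$ is
obtained from $K_a$ by averaging over the unassigned coordinates $y_i$, drawn
independently from $\nu'_{b_i}$, and then deleting the mass on $U$.

Condition (S1) follows from \eqref{eq:leak}. Condition (S2) holds because
$K_a\le M'/N$ and $\nu_b'\le4M/N$. Conditioning on $V\setminus U$ multiplies a
product of at most $D'$ of the measures $\nu_b$ by at most
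$(1-\tau)^{-D'}\le1+\eta$. So the expected missing mass of a new kernel is at most
$(1+\eta)\lambda'/4+\tau\le\lambda'$, which is (S3). The sum in (S4) vanishes on
$U$ and is at most $(1+\eta)(\theta+3\eta)\le\theta+4\eta$ elsewhere.
\end{proof}

We now iterate. The losses in (S4) form a geometric series.

\begin{lem}\label{lem:iterate}
There is an absolute constant $C_0$ with the following property. Let $0<\xi<1$,
and let $G=G_J\to\dots\to G_1$ and $D_1,\dots,D_J$ satisfy the definition of a
chain apart from condition (ii), with $D_1\ge100/\xi$. Weight each vertex of $G_j$
by the size of its fibre in $G$. Suppose that $G_1$ has an
$(L,M,D_1^{-7},1-\xi)$-scheme, and put
\[
 \Lambda_j=M\big(L\,D_j^{\log D_j}\big)^{D_j}.
\]
If for each $j<J$ all weights of $G_j$ are at most $N\Lambda_{j+1}^{-C_0}$, then
$\Gamma$ contains $G$.
\end{lem}

\begin{proof}
Put $\eta_*=D_J^{-6}$. Let $\lambda_j=D_j^{-7}$ for $j<J$, and
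$\lambda_J=\eta_*^{D_J+2}$. Starting from $L_1=L$ and $M_1=M$, define
\[
 L_{j+1}=2L_j\lambda_{j+1}^{-3},\qquad
 M_{j+1}=M_j(2L_j)^{D_{j+1}}\lambda_{j+1}^{-3}.
\]
For $j<J$, induction gives $2L_j\le LD_j^{22j}$. Since $j\le\log D_j$ and
$\sum_{i\le j}D_i\le2D_j$, it follows that $M_j\le\Lambda_j^{O(1)}$ for all
$j\le J$. So for large $C_0$ we may apply Lemma~\ref{lem:step} for
$j=1,\dots,J-1$, with $D=D_j$, $D'=D_{j+1}$, $\eta=1/D_j$ and
$\lambda'=\lambda_{j+1}$. As $\sum_j4/D_j\le8/D_1\le\xi/10$, we obtain an
$(L_J,M_J,\lambda_J,1-0.9\xi)$-scheme on $G$, in which all weights are $1$.
Conditions (S3) and (S4) imply $|V(G)|\le2N$.

Give the free side colour $1$ and the other side colour $2$, and make the scheme
into a rule. Normalise $\kappa_b(x,\cdot)$ if its mass is at least $1-\eta_*$, and
otherwise replace it by the uniform measure on $V$. The second case includes all
blocked tuples and has probability at most $\lambda_J/\eta_*<\eta_*^{D_J}$. All
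loads are at most $(1-0.9\xi)/(1-\eta_*)+2\eta_*\le1-\xi/2$. Some weight of
$G_{J-1}$ is at least $1$, so $N\ge\Lambda_J^{C_0}\ge(2M_J/\eta_*)^6$. Thus
Lemma~\ref{lem:embed} applies with $q=2$, $U=\emptyset$, and
$D_J,\xi/2,\eta_*,2M_J$ in place of $\Delta,\xi,\eta,M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Replace every $D_j$ by $200D_j$; this affects only the required value of $C$. The
set $X$ of vertices of degree at least $\delta N/2$ has size at least
$\delta N/2$. On a single edge $ab$, let $\mu_a$ be uniform on $X$. Let
$\kappa_b(x,\cdot)$ be uniform on $\Gamma(x)$ for $x\in X$, and zero otherwise.
With all weights zero, this is a $(2/\delta,2/\delta,0,0)$-scheme.

Apply Lemma~\ref{lem:step} to $G_1\to K_2$, still with zero weights, taking $D=1$,
$D'=D_1$, $\eta=1/10$ and $\lambda'=D_1^{-7}$. We obtain a scheme on $G_1$ with
\[
 L=4\delta^{-1}D_1^{21},\qquad M=2\delta^{-1}(4/\delta)^{D_1}D_1^{21}.
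\]
Now give $G_1$ its true weights, which sum to $n$. By (S2), the sum in (S4) is at
most $nM/N\le1/2$ if $C$ is large. Moreover
$\log\Lambda_j=O_\delta(D_j\log^2D_j)$. So for large $C$, Lemma~\ref{lem:iterate}
applies with $\xi=1/2$.
\end{proof}

\section{A blow-up lemma for large degrees}\label{sec:blowup}

In this section we prove Lemma~\ref{lem:blowup}. Put $\gamma=\xi/10$,
$K=2\delta^{-d}$ and $q=d+1$. Colour $H$ properly with $1,\dots,q$, using only two
colours in case (b), and pull this colouring back to $G$.

Define a random map $\phi$ on $V(H)$ in order of colour. Let $C_a$ be the set of
common neighbours in $V_{g(a)}$ of the images of the parents of $a$. If
$|C_a|<\ell/K$, we say that $a$ \emph{fails} and replace $C_a$ by $V_{g(a)}$.
Choose $\phi(a)$ uniformly from $C_a$. Let $B_a$ be the set of $y$ with
$\PP(\phi(a)=y)>(1+\gamma)/\ell$.

\begin{lem}\label{lem:greedy}
For every $a$, the probability that $a$ fails or $\phi(a)\in B_a$ tends to zero as
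$\varepsilon_0\to0$, at a rate depending only on $d,\delta,\xi$.
\end{lem}

\begin{proof}
Let $S$ consist of $a$ and its ancestors, so that $|S|\le(d+1)^q$. For an edge $e$
of $H$, let $d_e$ be the density of the corresponding regular pair. By regularity,
all but an $o(1)$ proportion of the tuples in $\prod_{b\in S}V_{g(b)}$ have the
following property: for each $b\in S$, the images of the parents of $b$ have
$(1+o(1))\ell\prod_{b'\in P(b)}d_{b'b}$ common neighbours in $V_{g(b)}$. The law
of $\phi|_S$ is at most $K^{|S|}$ times the uniform law. So $\phi|_S$ has this
property with probability $1-o(1)$, and then $a$ does not fail.

A tuple with this property has probability
$(1+o(1))\ell^{-|S|}\prod_{e\in H[S]}d_e^{-1}$ if it is a homomorphism, and zero
otherwise. By the counting lemma, for any $Y\subseteq V_{g(a)}$ there are at most
$\ell^{|S|}\big((|Y|/\ell)\prod_ed_e+o(1)\big)$ such homomorphisms sending $a$
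into $Y$. Hence $\PP(\phi(a)\in Y)\le|Y|/\ell+o(1)$. For $Y=B_a$ the left side is
at least $(1+\gamma)|Y|/\ell$, so it is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup} in case (b)]
Multiply every $D_j$ by $\lceil200/\xi\rceil$. For $a$ of colour $1$, let $\mu_a$
be uniform on $V_{g(a)}$. For $b$ of colour $2$, let $\kappa_b$ be zero if $b$
fails, and otherwise the uniform measure on $C_b$ with its mass on $B_b$ deleted.
Weight $H$ by the sizes of the fibres of $f$. For small $\varepsilon_0$,
Lemma~\ref{lem:greedy} shows that this is a $(K,KT,D_1^{-7},1-\xi/2)$-scheme. As
$n\le N$, Lemma~\ref{lem:iterate} applies for large $C$.
\end{proof}

In case (a) we first construct a random homomorphic copy of a blow-up of $H$. For
this we classify vertices by their neighbours in short lists, an idea from
Nikiforov's theorem on blow-ups \cite{Nik}.

\begin{proof}[Proof of Lemma~\ref{lem:blowup} in case (a)]
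Put $r=(d+1)^{2q}$ and choose $\tau>0$ with $(K^d+4)\tau\le\gamma/(8r^2)$. Let
$\mathcal E_a$ be the event that $\phi(a)\notin B_a$ and that neither $a$ nor any
of its children fails. Choose $\varepsilon_0$ so that
$\PP(\mathcal E_a)\ge1-\tau$. Let $s$ be the least integer with $s\ge\Delta$,
$\gamma s\ge8$ and $e^{-s/4}\le\tau$. Put
\[
 s'=\lceil2s/\tau\rceil,\qquad \eta=\frac{(\xi/2)^2}{400(\Delta+1)^{2q}}.
\]
From now on, constants may depend on $d,\delta,\xi,T$. Thus $s'=O(s)$,
$s=O(\Delta)$ and $1/\eta\le2^{O(s)}$.

\smallskip
\emph{Step 1: random blocks.} After sampling $\phi$, define lists $T_a$ in order
of colour. The \emph{cell} $W_a$ consists of the vertices of $C_a$ that have the
same neighbours as $\phi(a)$ in the lists $T_b$, $b\in P(a)$. The list $T_a$
consists of $s'$ independent uniform samples from $W_a$. Call $W_a$ \emph{large}
if $|W_a|\ge\tau2^{-ds'}|C_a|$. Given the images and lists of smaller colour, $C_a$
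is partitioned into at most $2^{ds'}$ possible cells and $\phi(a)$ is uniform on
$C_a$. So $W_a$ is large with probability at least $1-\tau$.

For a child $b$ of $a$, let $p_b(y)$ be the probability that $b$ would not fail
and would choose its present image, if $\phi(a)$ were replaced by $y$ and its other
parents kept their images. Put $\alpha_a(y)=0$ for $y\in B_a$. Otherwise put
$\alpha_a(y)=\prod_b(\ell p_b(y)/K)\le1$, where $b$ runs over the children of $a$.
Accept each entry $y$ of $T_a$ independently with probability $\alpha_a(y)$. If
$\mathcal E_a$ holds, $W_a$ is large and at least $s$ entries are accepted, let
the \emph{block} $X_a\in V^s$ consist of the first $s$ of them. Otherwise $X_a$ is
undefined.

If $b$ is a child of $a$, then each entry of $X_a$ is adjacent to $\phi(b)$, and
hence to all of $W_b$. So the blocks of adjacent vertices are completely joined.

We need three estimates. Let $\zeta$ record all images other than $\phi(a)$,
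together with all lists of colour smaller than that of $a$. Let $c$ be the number
of children of $a$. If $a$ does not fail under $\zeta$, then for $y\in C_a$,
\[
 \PP(\zeta,\ \phi(a)=y,\ \mathcal E_a)
 =K^c\,\widetilde\PP(\zeta)\,\frac{\alpha_a(y)}{|C_a|}.
\]
Here $\widetilde\PP$ is the law of $\zeta$ in the modified process in which each
child $b$ of $a$ is mapped uniformly into $V_{g(b)}$. Summing this identity, the
probability that $\mathcal E_a$ holds and $\alpha_a$ has average less than $\tau$
on $W_a$ is at most $K^d\tau$. If the average is at least $\tau$, then by
Chernoff's bound fewer than $s$ entries are accepted with probability at most
$e^{-s/4}$. Hence
\begin{equation}\label{eq:undefined}
 \PP(X_a\text{ is undefined})\le(K^d+3)\tau.
\end{equation}
The identity also shows that, given $\zeta$, $W_a$ and $\mathcal E_a$, the law of
$\phi(a)$ is proportional to $\alpha_a$ on $W_a$. This is also the law of an
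accepted entry. So for every $j\le s$,
\begin{equation}\label{eq:marginal}
 \PP(X_a\text{ is defined and has }j\text{th entry }y)
 \le\PP(\mathcal E_a,\ \phi(a)=y)\le(1+\gamma)/\ell.
\end{equation}
Finally, a large cell has size at least $2^{-O(s)}N$, and a block occupies one of
at most $2^{s'}$ sets of positions in its list. So for some constant $C_1$, the
blocks of $a$ and all its neighbours take any prescribed values with probability
at most
\begin{equation}\label{eq:spread}
 2^{C_1s^2}N^{-s(1+\deg a)}.
\end{equation}

\emph{Step 2: a rule for $G$.} For a large constant $C_2$, put $M_0=1$ and
$M_i=(2^{C_2s}M_{i-1})^{4/\gamma}$. Then $M_q=2^{O(\Delta)}$. By induction on the
colour $i$ we define a rule for $G$, depending on the blocks, whose values for
vertices of colour $i$ are at most $2M_i/N$. Let $\psi$ be the random map that it
generates.

Let $v$ have colour $i$, and put $a=f(v)$ and $Q=\psi|_{P(v)}$. Let $\mathbf X$ be
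the tuple of blocks of the neighbours of $a$. If one of them is undefined, let
$\kappa_v$ be uniform on $V$. Otherwise put $A_a=\Gamma(\mathbf X)$. Let
$\mathcal A_v$ be the event that $X_a$ and $\mathbf X$ are defined and all entries
of $Q$ lie in $\Gamma(X_a)$. Let $p_{\mathbf X,Q}$ be the law of a uniformly random
entry of $X_a$, conditional on $\mathcal A_v$ and on the values of $\mathbf X$ and
$Q$, whenever this condition has positive probability. This law is supported on
$\Gamma(Q)\cap A_a$. Call $y$ \emph{heavy} if $p_{\mathbf X,Q}(y)>M_i/N$.

If $p_{\mathbf X,Q}$ exists and gives the heavy vertices mass at most $\gamma$, let
$\kappa_v(Q,\cdot)$ be $p_{\mathbf X,Q}$ conditioned on the other vertices. In the
remaining, \emph{exceptional}, case, let it be uniform on the first of the sets
$\Gamma(Q)\cap A_a$, $A_a$, $V$ that has size at least $N/M_i$.

There are at most $N/M_i$ heavy vertices, and they are determined by $\mathbf X$
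and $Q$. Given all blocks, each value of $Q$ has probability at most
$(2M_{i-1}/N)^{|P(v)|}$. By \eqref{eq:spread}, the probability that $\mathcal A_v$
holds and at least $\gamma s/2$ entries of $X_a$ are heavy is therefore at most
\[
 2^{C_1s^2}(2M_{i-1})^s\,2^sM_i^{-\gamma s/2}\le M_i^{-\gamma s/4}\le M_i^{-2}.
\]
Given $\mathcal A_v$ and an exceptional pair $(\mathbf X,Q)$, this event has
conditional probability at least $\gamma/2$. So $\mathcal A_v$ and the exceptional
case occur together with probability at most $2/(\gamma M_i^2)\le\gamma/M_i$. With
\eqref{eq:marginal}, this gives
\begin{equation}\label{eq:load}
 \PP(\mathcal A_v,\ \psi(v)=y)\le
 \frac{1+3\gamma}{\ell}\,\mathbf 1[y\in V_{g(a)}]+\frac\gamma N.
\end{equation}

\emph{Step 3: fixing the blocks.} Suppose that $a$ has colour $i$ and that the
blocks of $a$ and its neighbours are defined. Call $Q\in V^j$ \emph{deficient} for
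$a$ if its entries lie in $\Gamma(X_a)$ and $|\Gamma(Q)\cap A_a|<N/M_i$. In that
case all entries of $X_a$ lie in the small set $\Gamma(Q)\cap A_a$. By
\eqref{eq:spread}, a fixed $Q$ is thus deficient with probability at most
$2^{C_1s^2}M_i^{-s}$.

The bad event for $a$ is that $X_a$ is undefined, or that for some
$0\le j\le\Delta$ at least $(\eta/(2M_{i-1}))^\Delta N^j$ tuples of length $j$ are
deficient for $a$. For large $C_2$, Markov's inequality and \eqref{eq:undefined}
bound its probability by $(K^d+4)\tau\le\gamma/(8r^2)$.

Use one seed for each $a\in V(H)$, to generate $\phi(a)$, the list $T_a$ and its
acceptances. Put
\[
 Z_{a,y}=\sum_{v\in f^{-1}(a)}\PP(\mathcal A_v,\ \psi(v)=y\mid\text{seeds}).
\]
The block $X_a$ depends only on seeds within distance $q$ of $a$. So $Z_{a,y}$ and
the bad event for $a$ depend only on seeds within distance $2q$, and these families
are $r$-local. By (a) we have $Z_{a,y}\le2^{1-C\Delta}M_q$, and by \eqref{eq:load}
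we have $\sum_a\E Z_{a,y}\le1-\xi+4\gamma$. Apply Lemma~\ref{lem:freeze} with
$\gamma$ in place of $\eta$. For large $C$, we can fix the seeds so that no bad
event occurs, and $\sum_aZ_{a,y}\le1-\xi/2$ outside a set $U$ of size at most
$\eta N/(2M_q)$.

Now all blocks are defined and the empty tuple is never deficient, so every
$\kappa_v(Q,\cdot)$ is supported on $A_{f(v)}$. Hence every $\mathcal A_v$ holds
with certainty, and $\sum_aZ_{a,y}$ is the load of $y$. If $v$ has colour $i$ and
$v'$ is a parent of $v$, then $\sigma_{v'}$ is at most $2M_{i-1}/N$ and is
supported on $\Gamma(X_{f(v)})$. A blocked tuple with entries in that set is
deficient, so the blocked tuples have measure less than $\eta^\Delta$. Finally,
$N\ge n\ge2^{C\Delta}\ge(2M_q/\eta)^6$. Lemma~\ref{lem:embed}, with $\xi/2$ and
$2M_q$ in place of $\xi$ and $M$, shows that $\Gamma$ contains $G$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

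Our results do not cover the hypercube, or grids of fixed side length. The factor
$\log^2D$ in the definition of a chain arises because each of up to $\log D$ steps
multiplies $L$ by a power of $D$, in order to make the bad events rare enough for
the local lemma. Some restriction on the side length is needed when there are many
colours. A random colouring gives $r_k(G)\ge k^{(e(G)-1)/n}$, so
$r_k([m]^s)/m^s$ is unbounded in $s$ when $m\ge2$ and $k>m^2$.

\begin{ques}
Does Theorem~\ref{thm:density} hold without the factor $\log^2D_{j+1}$ in the
definition of a chain? In particular, is $r_k([m]^s)=O_k(m^s)$ for all $s$ once $m$
is large in terms of $k$?
\end{ques}

Lemma~\ref{lem:step} uses bipartiteness to make the samples seen by a vertex
conditionally independent. We do not know whether Theorem~\ref{thm:transfer}(b)
remains true when $H$ is not bipartite. Also, our constants depend on the maximum
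degree of $H$, while Lee's theorem has no such restriction. For $H$ of unbounded
degree, we do not determine the best value of $\beta$.

\end{document}
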